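\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Rigidity of some towers of superalgebras]
{Rigidity of the towers of superalgebras related to the spin symmetric groups and their Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

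\begin{document}

\begin{abstract}
We determine all the Hopf algebras which arise, through induction and restriction, from a tower of superalgebras whose first two terms are simple. The dimensions of such a tower already force the braid relation of a spin Hecke algebra. When the parameter is nonzero, roots of unity included, the tower is a Hecke--Clifford tower up to two elementary modifications. When it is zero, the Grothendieck rings are given either by the Schur $P$- and $Q$-functions or by the peak algebra and its dual. This is the spin counterpart of the classification conjectured by Bergeron, Lam and Li.

\medskip\noindent\textsc{R\'esum\'e.}
Nous d\'eterminons toutes les alg\`ebres de Hopf provenant d'une tour de superalg\`ebres dont les deux premiers termes sont simples. Ce sont celles que donnent les alg\`ebres de Hecke--Clifford. Hormis pour une valeur du param\`etre, nous d\'eterminons aussi la tour elle-m\^eme.
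\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(A_n)_{n\ge0}$ be a tower of algebras. Induction and restriction along the embeddings $A_m\otimes A_n\hookrightarrow A_{m+n}$ put a product and a coproduct on
\[
\calG(A)=\bigoplus_nG_0(A_n)\qquad\text{and}\qquad\calK(A)=\bigoplus_nK_0(A_n).
\]
We speak of a \emph{Hopf tower} when these are dual Hopf algebras. The symmetric groups give the symmetric functions in this way, and the $0$-Hecke algebras give the quasi-symmetric and noncommutative symmetric functions. Other examples are hard to find. For instance, Hivert and Thi\'ery~\cite{HT} studied the Hecke group algebras and the monoids of nondecreasing functions, and in both cases the product and the coproduct are incompatible.

Following a suggestion of Thibon, Bergeron, Lam and Li~\cite{BLL} asked for a classification. They proved that a Hopf tower has dimensions $r^nn!$. For $r=1$ they conjectured that it is a tower of two-parameter Hecke algebras (strong version), or at least that it has the same Grothendieck rings, with their bases (weak version). For semisimple towers, the weak version follows from Zelevinsky's theorem~\cite{Ze}.

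The other classical family consists of superalgebras. The Hecke--Clifford algebras $\HC_n(v)$ of Olshanski~\cite{Ol} give the Schur $Q$-functions for generic $v$~\cite{JN}, basic representations of twisted affine Lie algebras at roots of unity~\cite{BK,Ts}, and the peak algebra at $v=0$~\cite{BHT}. Unless $v^2=-1$, their first two terms are simple superalgebras. It is noted in~\cite{BLL} that the dimension formula persists for superalgebras, but no classification is proposed there. Our purpose is to carry out this classification, with no assumption on generators and no semisimplicity beyond degree two. Below, $\SH(\kappa)$ is the tower of Wang's spin Hecke algebras~\cite{Wa}; one has $\HC_n(v)\cong\Cl_n\otimes\SH_n(\kappa)$ for $\kappa=-2v/(1+v^2)$.

\begin{theorem}\label{main}
Let $A$ be a Hopf tower of complex superalgebras such that $A_1$ and $A_2$ are simple. Then $A_n\cong A_1^{\otimes n}\otimes B_n$ for a Hopf tower $B$. After a parity twist if necessary, there are a unique $\kappa\in\CC$ and a morphism of towers $\iota\colon\SH(\kappa)\to B$ which is bijective in degrees at most~$3$. Moreover:
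\begin{itemize}
\item[(a)] If $\kappa\ne0$, then $\iota$ is an isomorphism.
\item[(b)] If $\kappa=0$ and $A_4$ is not semisimple, then $\calK(A)$ is the peak algebra, and the indecomposable projective modules correspond to the peak classes.
\item[(c)] If $\kappa=0$ and $A_4$ is semisimple, then every $A_n$ is semisimple, $\calK(A)$ is the algebra of Schur $P$-functions, and the simple modules correspond to the $P_\lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The Grothendieck rings of such a tower, with their normalized bases of simple and indecomposable projective modules, are those of a Hecke--Clifford tower.
\end{corollary}

Thus the spin analogue of the weak conjecture holds, and so does the analogue of the strong one for $\kappa\ne0$. At $\kappa=0$ we determine the Grothendieck rings but not the tower. The original conjecture, in which $A_2$ is never simple, is not addressed here.

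In Section~\ref{three} we read off the braid relation from $B_3$, as Kazhdan and Wenzl~\cite{KW} do in type $A$. Our substitute for their rigidity assumption is arithmetic: a large Clifford algebra does not fit into an algebra of dimension $n!$. In Section~\ref{nonzero} we prove~(a). For generic $\kappa$ the same observation shows that the dimensions alone determine the tower; at roots of unity we combine Thoma's theorem with the positivity of Cartan invariants. In Section~\ref{zero} we prove (b) and~(c), using norm computations in the manner of~\cite{Ze} and a path model in the manner of~\cite{JN,OV}.

\section{Background}

\subsection{Shifted shapes and peak words}

Let $\Gamma=\RR[p_1,p_3,\dots]$, with its basis $(P_\lambda)$ indexed by strict partitions~\cite[III.8]{Mac}. We use the scalar product
\[
\langle P_\lambda,P_\mu\rangle=2^{|\lambda|-\ell(\lambda)}\delta_{\lambda\mu}.
\]
Product and coproduct are adjoint, and the monomials in the $p_j$ are orthogonal. Multiplication by $p_1$ adds a cell to the shifted diagram in all possible ways. Hence $p_1^n=\sum g_\lambda P_\lambda$, where $g_\lambda$ counts standard shifted tableaux. For odd $m\ge3$,
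\begin{equation}\label{pm}
\begin{aligned}
p_m&=P_{(m)}+2\sum_{1\le j<m/2}(-1)^jP_{(m-j,j)},\\
p_1p_m&=P_{(m+1)}-P_{(m,1)}+2\sum_{2\le j<m/2}(-1)^jP_{(m-j,j,1)}.
\end{aligned}
\end{equation}
By Morris's rule, $P_{(a,b)}$ does not involve $p_j$ when $j>a$ and $j\ne a+b$.

Two successive cells of a tableau form a \emph{descent} if the second is in a lower row, and an \emph{ascent} otherwise. Three successive cells form a \emph{peak} if they give an ascent followed by a descent. Peaks are recorded in a \emph{peak word}: in degree $n\ge2$, a binary word of length $n-2$ without two adjacent $1$'s.

We recall from~\cite{BHT,St} some properties of the peak algebra $\PP$. It has a basis $(\Pi_w)$ indexed by peak words, completed by $1$ and by $x$ in degree one. Multiplication by $x$ on the left or right adds a letter on that side in all possible ways. The elements $\pi_1=x$ and $\pi_n=\Pi_{0\cdots0}$ generate $\PP$, and the series $q(t)=1+2\sum\pi_nt^n$ is grouplike, with
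\begin{equation}\label{euler}
q(t)q(-t)=1.
\end{equation}
There is a Hopf surjection $\omega\colon\PP\to\Gamma$ with $\omega(\pi_n)=P_{(n)}$. Stembridge's expansion of skew $Q$-functions reads
\begin{equation}\label{skew}
\langle P_\tau\,\omega(\Pi_w),P_\lambda\rangle=2^{|\lambda|-\ell(\lambda)}\,\#\{\text{tableaux of shape $\lambda/\tau$ with peak word $w$}\}.
\end{equation}
In the dual basis $(s_w)$, removing the first or last site removes the first or last letter, and
\begin{equation}\label{insert}
xs_u=s_ux=2\sum s_w+\sum s_{w'} .
\end{equation}
Here $w$ and $w'$ run over the distinct peak words obtained by inserting, respectively, a $0$ or a $1$ in $u$.

\subsection{Towers of superalgebras}

All superalgebras are finite dimensional over $\CC$. Modules, ideals, tensor products and commutants are taken in the super sense, and $\Hom$ includes both parities. The Clifford algebra $\Cl_k$ is generated by $k$ anticommuting odd elements of square $1$; it is simple.

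A \emph{tower} has $A_0=\CC$ and associative unital embeddings $A_m\otimes A_n\to A_{m+n}$, over which $A_{m+n}$ is projective on both sides. We take Grothendieck groups with real coefficients, identify a module with its parity shift, and pair $\calK$ with $\calG$ by $\dim\Hom$.

\begin{definition}
A tower is a \emph{Hopf tower} if induction and restriction make $\calK$ and $\calG$ into dual Hopf algebras for this pairing.
\end{definition}

On $\calK$ we write $(P,Q)=\dim\Hom(P,Q)$. Let $x=[A_1]$, so that $x^n=[A_n]$. In a Hopf tower, the binomial formula for $\Delta x^n$ shows that $A_{m+n}$ is free over $A_m\otimes A_n$, and that $\dim A_n=(x^n,x^n)=(\dim A_1)^nn!$, as in~\cite{BLL}.

The \emph{normalized class} of a simple module $D$, or of its projective cover, is its class divided by $\sqrt{\dim\End D}$. These classes form dual bases, stable under outer tensor products. An odd involution of $D$ is inherited by any module obtained functorially from $D$. It forces even multiplicities for the composition factors which have no such involution. Therefore:
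\begin{itemize}
\item[(N)] Normalized multiplicities in induced and restricted simple modules, and in their socles, radicals and tops, lie in $\NN\cup\sqrt2\,\NN$. In particular they are zero or at least~$1$.
\end{itemize}

If $A_1$ is simple, then $A_n=A_1^{\otimes n}\otimes B_n$, where $B_n$ is the commutant of $A_1^{\otimes n}$. The $B_n$ form a tower with $B_1=\CC$, which has the same Grothendieck rings and normalized bases as $A$. The \emph{parity twist} of a tower multiplies the image of $a\otimes b\in A_m\otimes A_n$ by $(-1)^{m|b|}$. It does not affect the Grothendieck rings either.

\subsection{Spin Hecke algebras and their representations}\label{facts}

The superalgebra $\SH_n(\kappa)$ has odd generators $R_1,\dots,R_{n-1}$ and relations
\begin{equation}\label{rel}
\begin{gathered}
R_i^2=1,\qquad R_iR_j=-R_jR_i\quad(|i-j|\ge2),\\
R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=(\kappa+1)(R_i-R_{i+1}).
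\end{gathered}
\end{equation}
Write $\kappa=-2v/(1+v^2)$. Up to rescaling the generators, this is the algebra of~\cite{Wa}, with $v=q^2$. It has dimension $n!$, and $\HC_n(v)\cong\Cl_n\otimes\SH_n(\kappa)$~\cite[Theorem 3.1]{Wa}. Once the generators $T_i,R_i$ there are multiplied by $q$, all formulas are polynomial in $v$, so $v=0$ is allowed. The algebra $\HC_n(v)$ contains the Hecke algebra $\He_n(v)$, and has the basis $(T_\sigma)$ over $\Cl_n$.

Let $h$ be the order of $v$, with $h=\infty$ if $v=1$ or $v$ is not a root of unity. Note that $h\ne4$. If $v\ne0$ and $h=\infty$, then~\cite{JN,SW}
\begin{equation}\label{generic}
\SH_n(\kappa)\cong\prod_\lambda\mathrm{Mat}_{g_\lambda}\otimes\Cl_{n-\ell(\lambda)},
\end{equation}
and $\calK=\Gamma$, with $x=p_1$ and $(\,,)=\langle\,,\rangle$.

Now let $5\le h<\infty$. The \emph{charge} of a strict partition is the vector whose entry $r$, for $0<r<h/2$, is the number of parts $\equiv r$ minus the number of parts $\equiv-r$ modulo $h$. Size and charge together are equivalent to the usual residue content. A strict partition is a \emph{core} if no sum of two parts, equal or not, is divisible by $h$, and if $a-h$ is a part for each part $a>h$. We need the following results.
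\begin{itemize}
\item[(R1)] Lifting projective modules to generic $v$ identifies $\calK(\SH(\kappa))$ isometrically with the Hopf subalgebra $\RR[p_j: j\text{ odd},\,h\nmid j]$ of $\Gamma$.
\item[(R2)] $\SH_n(\kappa)$ is a product of \emph{components} indexed by charges. The projective modules of a component involve only the $P_\lambda$ of that charge. The component of a core is simple.
\item[(R3)] Any module over a component of nonzero charge is a direct summand of the module induced from its restriction to $\SH_{n-1}(\kappa)$.
\end{itemize}
The first two express the identification of $\calK$, with its Cartan form, with the basic representation of type $A^{(2)}_{h-1}$ or $D^{(2)}_{h/2}$, with its Shapovalov form \cite[Theorems 7.10 and 7.16]{BK}, \cite{Ts}. Cores give the extremal weights. Charge zero gives the weights $\Lambda_0-k\delta$, which are the only dominant ones. At any other weight, the identity functor is a summand of some $F_iE_i$, by the commutation relations of~\cite{KKO} and the equivalence of~\cite{KKT}. This is (R3).

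Finally let $\kappa=0$. The elements $e_i=\frac12(R_iR_{i+1}+R_{i+1}R_i)$ are idempotents. For a peak word $w$ with $k$ letters $1$, setting $e_i=w_i$ gives a quotient $\Cl_w\cong\Cl_{n-1-k}$. The simple modules $S_w$ of these quotients are all the simple modules, and $\calK=\PP$~\cite{BHT}. The element $\Pi_w$ is the projective cover of the regular $\Cl_w$-module, so its endomorphism algebra contains a copy of $\Cl_w$. Dually, $s_w=[S_w]/\dim S_w$.

\section{The algebra $B_3$}\label{three}

From now on, $B$ is a tower with $\dim B_n=n!$ and $B_2$ simple, so that $B_2=\Cl_1$. We denote by $R_1,\dots,R_{n-1}\in B_n$ the shifts of its odd generator. They satisfy the first line of~\eqref{rel}. The Hopf property is not needed until Section~\ref{thoma}.

\begin{lemma}\label{div}
Let $y_1,\dots,y_k$ be odd elements of square $1$ in a superalgebra $C$, any two of which commute or anticommute. Let $M$ be the matrix over $\mathbb F_2$ with $M_{ij}=1$ when $y_i$ and $y_j$ commute. Then $2^{\operatorname{rank}M}$ divides $\dim C$.
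\end{lemma}

\begin{proof}
The maps $z\mapsto(-1)^{|z|}y_izy_i$ are commuting involutive automorphisms, so they grade $C$ by $\mathbb F_2^k$. Multiplication by $y_j$ is bijective and translates degrees by column $j$ of $M$. Hence the dimension of a graded piece is constant on each coset of the column space.
\end{proof}

\begin{theorem}\label{braid}
After a parity twist if necessary, the $R_i$ satisfy~\eqref{rel} for a unique $\kappa$, and $B_3=\SH_3(\kappa)$.
\end{theorem}

\begin{proof}
As $R_1$ is an odd unit, the even part of $B_3$ has dimension $3$. It contains $g=R_1R_2$, which is conjugate to $g^{-1}$. So the minimal polynomial of $g$ has degree at most $3$ and is self-reciprocal up to sign.

Suppose the degree is at most $2$. Then $g+g^{-1}$ is a scalar, or $g^2=1$. Recall that a tridiagonal matrix with nonzero subdiagonal entries has corank at most one. In the first case, $R_1,\dots,R_6\in B_7$ satisfy Clifford relations whose Gram matrix is of this form or is the identity. Hence $B_7$ contains $\Cl_5$. In the second case, $R_i$ and $R_j$ commute exactly when $|i-j|\le1$, so the matrix of Lemma~\ref{div} has rank at least $5$. Either way $32$ divides $7!=16\cdot315$, which is absurd.

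The degree is therefore $3$, and $R_1,R_2$ generate $B_3$. The minimal polynomial is $(t\mp1)(t^2-\kappa t+1)$. The parity twist changes $g$ into $-g$, so we may take the first sign. The resulting relation $(R_1R_2+R_2R_1-\kappa)(R_1-R_2)=0$ is the second line of~\eqref{rel}.
\end{proof}

This gives the morphism $\iota\colon\SH(\kappa)\to B$. Let $I_n$ be its kernel in degree $n$, and let
\[
\varphi\colon\calK(\SH(\kappa))\longrightarrow\calK(B)
\]
be the algebra morphism given by extension of scalars. By dimension, $\iota$ is bijective in each degree where $I_n=0$.

\section{The towers with $\kappa\neq0$}\label{nonzero}

\subsection{Generic parameters}

\begin{proposition}
If $\kappa\ne0$ and $h=\infty$, then $\iota$ is an isomorphism, even if $B$ is not assumed to be a Hopf tower.
\end{proposition}

\begin{proof}
Otherwise the kernel contains the factor of some $\lambda$ in~\eqref{generic}. By the branching rule it contains the factors of all $\mu\supseteq\lambda$, and so of all $\mu$ with at least $\lambda_1$ rows. Hence $B_n$ contains $\Cl_{n-\lambda_1}$, and $2^{n-\lambda_1}$ divides $n!$, for all large $n$. But for $n=2^j-1$ the exponent of $2$ in $n!$ is $n-j$.
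\end{proof}

\subsection{Roots of unity: large degrees}\label{thoma}

In the rest of the paper $B$ is a Hopf tower. In the rest of this section $h$ is finite. We suppose that $\iota$ is not injective, and we let $N\ge4$ be the least degree with $I_N\ne0$.

\begin{proposition}\label{small}
We have $N\le h$.
\end{proposition}

\begin{proof}
Consider the morphisms $\HC_n(v)\to\hat B_n=\Cl_n\otimes B_n$. We first bound their images. Let $\sigma_0$ be the longest permutation of $N$ letters. Multiplying a nonzero element of the kernel in degree $N$ by a suitable $T_\sigma$ gives one which involves $T_{\sigma_0}$. The coefficients of $T_{\sigma_0}$ in the kernel form an ideal of the simple superalgebra $\Cl_N$. So, in $\hat B_N$, the element $T_{\sigma_0}$ is a $\Cl_N$-combination of shorter $T_\sigma$.

By Tenner's theorem on vexillary patterns~\cite{Te}, a permutation with a decreasing subsequence of length $N$ has a reduced word containing a shifted reduced word of $\sigma_0$ as a factor. The image of $\HC_n(v)$ is thus spanned over $\Cl_n$ by the remaining $T_\sigma$. These permutations are unions of $N-1$ increasing subsequences, so there are at most $(N-1)^{2n}$ of them. Consequently $\He_n(v)\to\hat B_n$ is not injective for large $n$.

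Suppose now that $N>h$. Then $\hat B_h=\HC_h(v)$, so $\hat B_n$ is free over $\He_h(v)^{\otimes\lfloor n/h\rfloor}$. By Du's theorem~\cite{Du}, every $\He_n(v)$-module is projective relative to this subalgebra. Hence $\hat B_n$ is a projective $\He_n(v)$-module. Such a module is determined by its ordinary character, a Schur positive symmetric function $y_n$.

The freeness of $\hat B_{a+b}$ over $\hat B_a\otimes\hat B_b$ says that $\sum y_n/(2^nn!)$ is grouplike. Pairing with it is therefore a specialization of the symmetric functions which is nonnegative on Schur functions. By Thoma's theorem~\cite{Th}, it sends $p_k$, for $k\ge2$, to $\sum\alpha_i^k-(-1)^k\sum\beta_i^k$ for some $\alpha_i,\beta_i\ge0$. Since $\hat B_3=\HC_3(v)$, it sends $p_3$ to zero. So all $\alpha_i$ and $\beta_i$ vanish, and $y_n=2^np_1^n$. Then $\hat B_n$ is free, hence faithful, over $\He_n(v)$ for all $n$. This is a contradiction.
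\end{proof}

\subsection{Roots of unity: small degrees}

We now have $4\le N\le h$, so $h\ge5$ and (R1)--(R3) apply. Write $\calK=\calK(\SH(\kappa))\subseteq\Gamma$. Call an element \emph{positive} if it is a nonnegative combination of projective modules, and \emph{killed} if $\varphi$ sends it to zero. If $Z$ is positive, so are $p_1Z$ and the components of $Z$; if $Z$ is also killed, so are they. If $\lambda$ is the only partition of its size and charge, then $P_\lambda$ is positive. This applies to cores, to all $\lambda$ with $|\lambda|<h$, and to those of size $h$ and nonzero charge.

Let $\calK'$ be the subalgebra generated by the degrees below $N$. Let $m$ be the least odd integer with $m\ge N$ and $m\ne h$. Then $\calK'_n=\calK_n$ for $n<m$. For $n\in\{m,m+1\}$, the space $\calK'_n$ is the kernel of the linear form
\[
f=\langle\,\cdot\,,p_1^{n-m}p_m\rangle ,
\]
whose signs on the $P_\lambda$ are given by~\eqref{pm}.

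\begin{lemma}\label{sign}
\textup{(a)} No nonzero element of $\calK'$ is killed.

\textup{(b)} Let $Z\ne0$ be killed, let $P,Q$ be positive, and let $Z,P,Q$ be pairwise orthogonal. If $P-\alpha Z$ and $Q-\beta Z$ lie in $\calK'$, then $\alpha\beta\ge0$. In particular, $f(P)f(Q)\ge0$ if the degree is $m$ or $m+1$.
\end{lemma}

\begin{proof}
The two towers agree below degree $N$. So $\varphi$ is a Hopf morphism on $\calK'$, and Frobenius reciprocity gives $(\varphi y,\varphi y')=\langle y,y'\rangle$ there, by induction on the degree. This proves~(a). In (b) it gives
\[
0\le(\varphi P,\varphi Q)=\langle P-\alpha Z,Q-\beta Z\rangle=\alpha\beta\langle Z,Z\rangle .
\]
For the last assertion, $f(Z)\ne0$ by (a); take $\alpha=f(P)/f(Z)$ and $\beta=f(Q)/f(Z)$.
\end{proof}

\begin{lemma}
The ideal $I_N$ lies in the component of charge zero.
\end{lemma}

\begin{proof}
Any other component involves a single $P_\lambda$, so it has a single indecomposable projective module. The corresponding part of the module $B_N$ is projective by (R3), as $B_N$ is projective over $B_{N-1}=\SH_{N-1}(\kappa)$. This part is therefore faithful unless it is zero, that is, unless $P_\lambda$ is killed.

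Suppose $P_\lambda$ is killed. By Lemma~\ref{sign}(a), $N=m<h$ and $\lambda$ has at most two rows. By Lemma~\ref{sign}(b), the other shapes $(N-j,j)$, $j\ge0$, all have the same sign. This forces $\lambda=(4,1)$. If $h\ge7$, the two components of $p_1P_\lambda=P_{(5,1)}+P_{(4,2)}$ are killed, whereas $\calK'_6$ has codimension one. If $h=6$, then $p_1^2P_\lambda$ has three components, those of $(6,1)$, $(5,2)$ and $(4,3)$, whereas $\calK'_7$ has codimension two. Both contradict Lemma~\ref{sign}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Charge zero occurs in degree $N\le h$ only if $N=h/2$ or $N=h$. We shall use the following remark: if $I_N$ acts nontrivially on the simple module of a core $\lambda$, then $P_\lambda$ is killed, by (R2).

\smallskip\emph{Case $N=h/2$.} The only shape of charge zero is $(N)$. The module of the core $(N+1)$ restricts to a nonzero projective, hence faithful, module over this component. So $P_{(N+1)}$ is killed. Lemma~\ref{sign}(b) is contradicted by $P_{(N,1)}$ and $P_{(N-1,2)}$ if $N$ is even, and by $P_{(N,1)}$ and $P_{(N-2,2,1)}$ if $N$ is odd.

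\smallskip\emph{Case $N=h$.} Put $l=\lfloor h/2\rfloor$. The shapes of charge zero give the elements $Y_j=P_{(h-j,j)}$, $0\le j<h/2$. For odd $h$, the space $\calK_h$ is orthogonal to $p_h$. So for either parity the component has at most $l$ indecomposable projective modules. Consider the $l$ elements, all indexed by cores,
\[
Z_1=P_{(h+1,1)},\qquad Z_j=P_{(h+1-j,j)}\quad(2\le j<h/2),\qquad Z_l=P_{(l+2,l+1)}\quad(h\text{ even}).
\]
Restrict them to degree $h$ and take the parts of charge zero. For $j<h/2$ we get a combination of $Y_{j-1}$ and $Y_j$ with positive coefficients. For even $h$, the last one gives a multiple of $Y_{l-2}+2Y_{l-1}$, while $Z_{l-1}$ gives a multiple of $Y_{l-2}+Y_{l-1}$. These $l$ positive elements are linearly independent, so every indecomposable projective module of the component occurs in one of them. By the remark, some $Z_j$ is killed.

The element $P=P_{(h,2)}+P_{(h-1,2,1)}$ is a component of $p_1Z_2$, so it is positive. Whatever the parity of $h$, we have $f(P)>0$.

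Let $h$ be odd, so that $m=h+2$. For $j\ge2$, the element $Z_j$ lies in $\calK'$ and is not killed. Nor is $Z_1$, by Lemma~\ref{sign}(b) applied to $P$ and to the core $(h-1,3)$.

Let $h$ be even, so that $m=h+1$. We exclude each $Z_j$ in turn.
\begin{itemize}
\item For $Z_1$, apply Lemma~\ref{sign}(b) to $P$ and $P_{(h-2,3,1)}$. The latter shape is a core if $h\ge8$, and is alone of its size and charge if $h=6$.
\item For $2\le j<l$, the element $p_1Z_j$ has at least two components, those of $(h+1-j,j+1)$ and $(h+1-j,j,1)$. They cannot both be killed, since $\calK'_{m+1}$ has codimension one.
\item For $Z_l$ with $l\ge4$, the element $P_{(l+3,l+1)}$ is a component of $p_1Z_l$. It lies in $\calK'$ by Morris's rule, so it is not killed.
\item For $h=6$ and $Z_3=P_{(5,4)}$, put
\[
P'=P_{(8,1)}+2P_{(7,2)}+2P_{(6,2,1)},\qquad Q'=P_{(6,3)}+P_{(5,3,1)}.
\]
Both are positive: $(7,1)$ and $(5,2)$ are cores, and $P'-p_1P_{(7,1)}$ and $2Q'$ are components of $p_1^2P_{(5,2)}$. The space $\calK'_9$ is the orthogonal of $p_9$ and of
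\[
p_1^2p_7=P_{(9)}-P_{(7,2)}+2P_{(6,2,1)}-2P_{(4,3,2)} .
\]
It contains $P'-Z_3$ and $Q'+Z_3$, so $Z_3$ is not killed, by Lemma~\ref{sign}(b).
\end{itemize}
This contradiction shows that $\iota$ is injective, hence bijective.
\end{proof}

\section{The towers with $\kappa=0$}\label{zero}

\subsection{Projective modules}

\begin{proposition}\label{hopf}
The map $\varphi\colon\PP\to\calK(B)$ is a Hopf morphism, and $(\varphi y,\varphi y')=\langle\omega y,\omega y'\rangle$. The module $\varphi\pi_n$ has endomorphism algebra $\Cl_{n-1}$, and its only composition factor over $\SH_n(0)$ is $S_{0\cdots0}$.
\end{proposition}

\begin{proof}
We omit $\varphi$ from the notation. First, no $\pi_n$ vanishes. If $\pi_n$ were the first to do so, then $\pi_k=0$ for all $k\ge n$, as $\pi_k$ is a summand of $\pi_nx^{k-n}$. Then~\eqref{euler} in degree $2n-2$ would give $\pi_{n-1}^2=0$, which is absurd.

Let $\rho_n=\Pi_{10\cdots0}$. We show by induction that $\pi_n$ has the same coproduct as in $\PP$, that it involves only $S_{0\cdots0}$, and that
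\begin{equation}\label{norms}
(\pi_n,\pi_n)=2^{n-1},\qquad(\rho_n,\rho_n)=2^{n-2},\qquad(\rho_n,\pi_n)=0.
\end{equation}
This holds for $n=3$, so let $n\ge4$. By Frobenius reciprocity, the endomorphism algebra of $x\pi_{n-1}=\pi_n+\rho_n$ has dimension $3\cdot2^{n-2}$. By Lemma~\ref{div}, $(\pi_n,\pi_n)$ is a positive multiple of $2^{n-1}$, hence equals it. Then $\rho_n\ne0$, and $(\rho_n,\rho_n)$ is a positive multiple of $2^{n-2}$. This forces~\eqref{norms}. The mirror argument gives $(\pi_{n-1}x,\pi_n)=2^{n-1}$.

The restriction of $x\pi_{n-1}$ to $B_{n-1}$ is $3\pi_{n-1}+2\rho_{n-1}$, so $(\rho_{n-1}x,x\pi_{n-1})=2^{n-2}$. The common summand $\rho_n$ accounts for all of this, whence $(\rho_{n-1}x,\pi_n)=0$. The restriction of $\pi_n$ thus shares no summand with $\rho_{n-1}$, and must be $2\pi_{n-1}$. In particular $\dim\pi_n=2^{n-1}$. The natural map from the $\SH_n(0)$-module $\Pi_{0\cdots0}=\Cl_{n-1}$ to $\pi_n$ is injective because $\Cl_{n-1}$ is simple, so it is bijective. Every indecomposable summand of the restriction of $\pi_n$ to $B_a\otimes B_{n-a}$ is therefore a summand of the isotypic module $\pi_a\otimes\pi_{n-a}$. By dimension, this restriction is $2\pi_a\otimes\pi_{n-a}$, which completes the induction.

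The $\pi_n$ generate $\PP$, so $\varphi$ is a Hopf morphism. The two bilinear forms are Hopf pairings which agree on the pairs $(\pi_n,\pi_n)$, so they are equal.
\end{proof}

\subsection{Simple modules and the peak algebra}

By duality, restriction $\calG(B)\to\calG(\SH(0))$ is a Hopf morphism. In this subsection all multiplicities are normalized. The coefficients in~\eqref{insert} then become $\sqrt2$ for the insertion of a $0$, and $1$ for the insertion of a $1$. Likewise $S_{u0}$ restricts to $\sqrt2\,S_u$, and $S_{u1}$ to $S_u$.

The \emph{words} of a simple $B_n$-module $D$ are the $w$ such that $S_w$ occurs in it, with a multiplicity which we denote by $m_w$. We call $D$ \emph{thin} if it has only one word. By Proposition~\ref{hopf}, a module having the zero word is thin, with $m_w=1$.

Subwords and superwords will always differ by one letter. We need a standard fact from the theory of deletion codes (compare~\cite{Le}).
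\begin{itemize}
\item[(W)] Two distinct binary words of equal length have at most two common subwords, and at most two common superwords. If there are two superwords, the words are $\alpha Y\beta$ and $\alpha\bar Y\beta$, where $Y,\bar Y$ are the two alternating words of some length. The common subwords and superwords are then obtained by changing this length by one.
\end{itemize}
Indeed, once the common prefix and suffix are removed, the letter must be inserted or deleted at the start of one word and at the end of the other.

\begin{proposition}\label{thin}
Let $n\ge4$, and suppose that in degrees below $n$ restriction is a bijection on normalized simple classes. Then the same holds in degree $n$, except possibly if $n=4$ and there is a simple module with words $10$ and $01$, all the others having only the word $00$.
\end{proposition}

\begin{proof}
Let $D$ be a simple $B_n$-module. A \emph{parent} of $D$ is a word $u$ such that $D$ occurs in $S_ux$. All words of $D$ are then superwords of $u$. A \emph{right word} of $D$ is a word $w=ui$ of $D$ such that $S_u$ occurs in the socle or the top of its restriction to $B_{n-1}$. In that case $u$ is a parent, by Frobenius reciprocity; here we use that induced and coinduced modules have the same class, by duality. \emph{Left words} are defined symmetrically.

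Since $S_w$ has multiplicity less than $2$ in $S_ux$, property (N) gives:
\begin{equation}\label{own}
\text{a word is a right word of at most one simple module.}
\end{equation}
Suppose that $w=ui$ is the only right word of $D$. Then the socle and the top of the restriction are $S_u$-isotypic. If $S_u$ has multiplicity less than $2$ in the restriction, it cannot occur in the radical, by (N). The radical is then zero and $D$ is thin. So a module which is not thin either has two right words, or has a right word $u0$ with $m_{u0}=\sqrt2$. The same holds on the left.

Let $D$ be such a module. We claim that it has two parents. Suppose $u$ is the only one. Then $u0$ is a word of $D$, so $u$ contains a $1$. Moreover either $u1$ is a word or $m_{u0}=\sqrt2$, so $D$ has multiplicity $1$ in $S_ux$. Now $x^2$ is $\sqrt2$ times a normalized simple class. So by (N),
\begin{equation}\label{two}
\text{the multiplicity of $D$ in $S_tx^2$ is never equal to $1$.}
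\end{equation}
Taking for $t$ the word $u$ with a $1$ deleted gives a contradiction. By (W), $D$ has exactly two words $w=\alpha Y\beta$ and $w'=\alpha\bar Y\beta$, with $Y$ alternating, and exactly two parents, their common subwords. There are two possibilities.

\smallskip\emph{First type: $m_w=m_{w'}=1$.} Both words are right words, so deleting the last letter of either gives a common subword. If $\beta$ were nonempty, its first letter would equal the last letter of $Y$ and that of $\bar Y$. So $\beta$ is empty, and similarly $\alpha$ is empty. Thus $w,w'$ are the two alternating words of length $n-2$.

\smallskip\emph{Second type: $m_w=\sqrt2$, say.} Both parents $u,u'$ come from $w$ by deleting a $0$, and $D$ has multiplicity $1$ in $S_ux$. Hence $Y=0(10)^j$ with $j\ge1$, and $m_{w'}=1$, so $w$ is a right word. By~\eqref{two}, deleting any $1$ from $u$ gives a subword of $u'$. By (W), only one common subword of $u$ and $u'$ has fewer $1$'s than $u$. So $u$ and $w$ contain a single $1$, and $w'$ contains two.

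\smallskip
The second type does not occur. Indeed it requires $n\ge5$, and then every module which is not thin has a word with at least two $1$'s. But $w$ is a word of some composition factor of $S_{0\cdots0}\,x$. That factor must be thin, so $w$ is its right word, against~\eqref{own}.

The first type does not occur for $n\ge5$. One of the two alternating words, say $w$, has an interior $1$; let $t$ be obtained by deleting it. Then $w'$ is not a superword of $t$. So $w$ is a word of a thin composition factor of $S_tx$, again against~\eqref{own}. For $n=4$, the first type gives the stated exception, by~\eqref{own}.

Apart from this exception, all simple modules are thin. By~\eqref{own}, each word belongs to exactly one of them. Finally $m_w=1$, since a nonzero word $w$ occurs with multiplicity $1$ in some $S_tx$.
\end{proof}

If the exception does not occur, then by induction $\varphi$ is an isomorphism preserving the normalized bases. In this case $B_4$ is not semisimple, because $(\Pi_{10},\Pi_{01})\ne0$. If the exception occurs, then
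\begin{equation}\label{same}
e_1\text{ and }e_2\text{ annihilate the same }B_4\text{-modules.}
\end{equation}
To finish the proof of Theorem~\ref{main}, we show that~\eqref{same} implies the conclusion of~(c).

\subsection{Shifted tableaux and the semisimple case}

Assume~\eqref{same}. We construct, by induction on $n$, isotypic semisimple projective $B_n$-modules $Z_\lambda$, whose classes are of the form $\varphi y$ with $\omega y=P_\lambda$, and with $\End Z_\lambda\cong\Cl_{n-\ell(\lambda)}$. Once this is done in degree $n$, Proposition~\ref{hopf} shows that $B_n\cong\bigoplus g_\lambda Z_\lambda$. Then $B_n$ has the form~\eqref{generic}, and $\varphi$ induces an isomorphism $\Gamma_n\cong\calK(B)_n$. We denote by $z_\lambda$ the central idempotents of $B_n$.

Within degree $n$ we proceed downwards in the dominance order. Recall that $P_{(\lambda_1)}P_{(\lambda_2)}\cdots$ equals $P_\lambda$ plus higher terms. Let $Z=Z_\lambda$ be the common kernel of all maps from $\varphi(\pi_{\lambda_1}\pi_{\lambda_2}\cdots)$ to the higher $Z_\mu$. It is a direct summand, stable under endomorphisms, and its class is of the required form. Thus $\End Z$ contains $\Cl_{n-\ell(\lambda)}$, and equals it by Proposition~\ref{hopf}. It remains to show that $Z$ is semisimple.

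\subsubsection{A path model}

The idempotents $z_\mu$ of lower degrees split $Z$ into subspaces $Z_T$ of dimension $2^{n-\ell(\lambda)}$, indexed by the tableaux of shape $\lambda$. Let $\mu=\lambda-c$, where $c$ is a removable cell, or \emph{corner}. The commutant of $B_{n-1}\otimes\End Z$ in $\End_\CC(z_\mu Z)$ is simple, of dimension $1$ if $c$ is on the main diagonal and $2$ otherwise. In the latter case we fix an odd generator $\gamma_n$ of square $1$. The similar elements $\gamma_k$, $k<n$, lie in $B_k$ by induction.

The generator $R_i$ can change only the $i$-th shape of a tableau. The diagonal block of $R_{n-1}$ on $Z_T$ supercommutes with $B_{n-2}$ and $\End Z$. It is therefore
\[
a(c,c')\,\gamma_{n-1}+b(c,c')\,\gamma_n ,
\]
where $c,c'$ are the last two cells of $T$, and the coefficients depend only on these cells and the shape. A coefficient is zero by convention when its $\gamma$ does not exist. The diagonal block of $e_{n-2}$ is then the scalar
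\[
t(c_1,c_2,c_3)=b(c_1,c_2)\,a(c_2,c_3),
\]
where $c_1,c_2,c_3$ are the last three cells, and $b$ refers to the shape $\lambda-c_3$.

We use three families of equations. The first two follow by computing the traces of $z_\tau e_{n-2}$ and $z_\tau e_{n-4}e_{n-2}$ with~\eqref{skew}. Each $R_i$ appears at most once in each monomial, so only diagonal blocks contribute. The sums run over the orderings of the cells of $\lambda/\tau$ which form a tableau.
\begin{itemize}
\item[(E1)] If $|\lambda/\tau|=3$, then $\sum t(c_1,c_2,c_3)$ is the number of orderings which are peaks.
\item[(E2)] If $|\lambda/\tau|=5$, then $\sum t(c_1,c_2,c_3)\,t(c_3,c_4,c_5)$ is the number of orderings with two peaks.
\end{itemize}
Next, let $d$ be a nondiagonal corner, and let $\gamma$ be $\gamma_n$ on $z_{\lambda-d}Z$ and zero elsewhere. It anticommutes with $R_{n-2}$. For $|\lambda/\tau|=3$, multiply the braid relation by $z_\tau\gamma$ and take traces. This gives $\tr(z_\tau R_{n-2}\cdot R_{n-1}\gamma R_{n-1})=0$, that is:
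\begin{itemize}
\item[(E3)] $\sum b(c_1,c_2)\,\eta_d(c_2,c_3)=0$, where $\eta_d$ is the coefficient of $\gamma_{n-1}$ in the diagonal block of $R_{n-1}\gamma R_{n-1}$.
\end{itemize}
Here $\eta_d$ vanishes unless $d$ is one of its arguments, and $\eta_d(c,d)=2a(c,d)b(c,d)$. The term $\eta_d(d,c)$ comes from a product containing both off-diagonal blocks of $R_{n-1}$ which exchange $c$ and $d$.

\begin{lemma}\label{path}
The pair $(a,b)$ is $(0,\pm1)$ for an ascent and $(\pm1,0)$ for a descent. Moreover $t=1$ for a peak.
\end{lemma}

\begin{proof}
The statement is known in lower degrees. In particular, only orderings which begin with an ascent contribute to (E1) and (E3), with $b=\pm1$. We use descending induction on the highest row $r$ met by the last two cells. One of these cells is the last cell $c$ of row $r$. It is enough to prove the first assertion for these pairs. Indeed $t=\pm1$ then holds for the peaks in rows $\ge r$, and (E1) forces all the signs to be $+$.

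If the two cells can be added in only one order, then $a^2+b^2=1$. This settles two cases. If $c$ is not a corner, the pair is $(c,d)$ with $d$ just below $c$. Take as third cell the last cell of the last row of $\lambda-c-d$; then (E1) has a single term, and $a(c,d)=\pm1$. If $r$ is the last row, the pair is horizontal, and $a=0$ by convention or by (E1) for three cells in that row.

So let $c$ be a corner, not in the last row. Let $d_1,\dots,d_J=d$ be the corners below it, from top to bottom. Let $d_0$ be the left neighbour of $c$, if it is a corner of $\lambda-c$. The pairs to be treated are the descents $(c,d_j)$, $j\ge1$, and the ascents $(d_j,c)$, $j\ge0$. For $j\ge1$, let $m_j$ be the last cell of the row above $d_j$ in $\lambda-c-d_j$. It is a corner of that shape. Either $m_j=d_{j-1}$, or $m_j$ lies just above $d_j$. In the latter case, (E1) for $\{m_j,c,d_j\}$ has a single term, and $a(c,d_j)=\pm1$. Below, orderings which are not tableaux are to be omitted.

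\smallskip\emph{Step 1: $a(c,d)=\pm1$.} We may assume that $m=m_J$ is $d_{J-1}$. By (E1), it suffices to show that $t(d,m,c)+t(d,c,m)$ has its expected value. Let $m'$ be the left neighbour of $m$. Let $m''$ be the left neighbour of $d$, or that of $m'$ if $d$ is diagonal. Apply (E2) to $\{m'',m',m,d,c\}$. The orderings in which $c$ is not among the last two cells contribute their expected values, by induction. Among the others, those which begin with a peak begin with $(m'',m',d)$, or with $(m',m,m'')$ when $d$ is not diagonal. The former contribute the sum in question. The latter contribute $t(m'',d,c)+t(m'',c,d)$, which has its expected value $1$ by (E1).

\smallskip\emph{Step 2: each $a(c,d_j)$ is an odd integer and each $a(d_j,c)$ an even integer.} For $j=J$ this follows from Step 1 and, if $d$ is not diagonal, from (E1) for $c$, $d$ and the left neighbour of $d$. For $j<J$, apply (E1) to $\{d,d_j,c\}$. With Step 1, it shows that $a(d_0,c)$ is even, and that $a(d_j,c)\pm a(c,d_j)$ is odd for $j\ge1$ and a suitable sign. It remains to see that $a(c,d_j)$ is odd when $m_j=d_{j-1}$. This follows by induction on $j$ from (E1) for $\{d_{j-1},c,d_j\}$, which reads
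\begin{align*}
\pm a(c,d_1)\pm a(d_0,c)&=1,\\
\pm a(c,d_j)\pm a(d_{j-1},c)\pm a(c,d_{j-1})&=2\qquad(j\ge2).
\end{align*}

\smallskip\emph{Step 3: the descents.} We have $b(c,d_j)=0$. This holds by convention if $d_j$ is diagonal. Otherwise it follows from (E3) for the corner $d_j$ and the cells $\{m_j,c,d_j\}$, which has a single term. On the two orderings $(c,d_j)$ and $(d_j,c)$, write
\[
R_{n-1}=\begin{pmatrix}u&s\\ s'&u'\end{pmatrix},\qquad u=a\gamma_{n-1},\quad a=a(c,d_j).
\]
Then $ss'=1-a^2$, $s's=1-u'^2$ and $us=-su'$.

Suppose $a^2\ne1$. Then $j<J$, and $s'$ is a multiple of $s^{-1}$. By (E3) for the corner $d_j$ and the cells $\{d,d_j,c\}$, the element $s^{-1}\gamma_ns$ is a multiple of $\gamma_n$. So conjugation by $s$ also sends $\gamma_{n-1}$ to $\pm\gamma_{n-1}$. Hence $u'=\pm a\gamma_{n-1}$, which contradicts Step 2.

Thus $a=\pm1$ and $ss'=0$, so that $s's=0$ and $u'^2=1$. Moreover $s=0$ or $s'=0$. To see this, identify the two diagonal blocks by an even isomorphism commuting with $B_{n-2}$ and $\End Z$. Then $u,u',s,s'$ become vectors in a Clifford algebra of rank at most $2$. If $s\ne0$ were isotropic, we would have $sus=-s^2u'=0$, so $u$ would be orthogonal to $s$. This is impossible for a unit vector in rank $2$. So $s$ is zero or invertible, as required.

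\smallskip\emph{Step 4: the ascents.} For $(d_j,c)$ we now have $a^2+b^2=1$ with $a$ even, so $b\ne0$. If $d_j$ is diagonal, then $a=0$. Otherwise apply (E3) to the corner $c$, taking as third cell the last cell of the last row of $\lambda-c-d_j$. The terms $\eta_c(c,\cdot)$ vanish by Step 3. Only $\pm2ab$ remains, so $a=0$.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}(b), (c) and of Corollary~\ref{cor}]
Suppose that the radical $U$ of $Z$ is nonzero. Each $z_\mu Z$ with $|\mu|=n-1$ is simple over $B_{n-1}\otimes\End Z$, since its commutant is $\CC$ or $\Cl_1$. So $U$ is the sum of some of these spaces, but not of all.

The space $z_{(\lambda_1)}Z$ is an isotypic module, of shape $(\lambda_2,\lambda_3,\dots)$, over the copy of $B_{n-\lambda_1}$ on the last sites. Any nonzero subquotient of it restricts to all the shapes covered by $(\lambda_2,\lambda_3,\dots)$. Hence $U$ contains either all or none of the $z_\mu Z$ with $\mu_1=\lambda_1$. It follows that $\lambda$ has at least two rows and a corner $c$ in the first row, and that $U$ or $Z/U$ is a $B_n$-module $X$ which restricts to $z_{\lambda-c}Z$.

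Every tableau ending at $c$ ends with an ascent. By Lemma~\ref{path}, the idempotent $e_{n-2}$ has trace zero on $X$, so it annihilates $X$. By~\eqref{same}, all the $e_i$ do. But the tableaux of shape $\lambda-c$ have a peak, because this shape has at least two rows. This contradiction shows that $Z$ is semisimple, and completes the induction.

So either $\varphi$ identifies $\calK(B)$ with $\PP$, and $B_4$ is not semisimple; or every $B_n$ has the form~\eqref{generic}, and $\varphi$ induces a Hopf isomorphism $\Gamma\cong\calK(B)$ sending $P_\lambda$ to $Z_\lambda$. The normalized bases are those of $\HC(0)$ in the first case and of $\HC(1)$ in the second. Together with part~(a), this also proves the corollary.
\end{proof}

\end{document}
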